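\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corr}[thm]{Corollary}
\newtheorem*{dich}{Dichotomy Theorem~\ref{thm:dichotomy}}
\newtheorem*{trich}{Trichotomy Theorem~\ref{thm:trichotomy}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\PMod}{\mathrm{PMod}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Efin}{E_{\mathrm{fin}}}
\newcommand{\Shat}{\widehat{\Sigma}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\ta}{\mathsf{a}}
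\newcommand{\tb}{\mathsf{b}}
\newcommand{\tc}{\mathsf{c}}
\newcommand{\td}{\mathsf{d}}

\title[Normal subgroups of countable index]{Normal Subgroups of Countable Index in Big Mapping Class Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Sigma$ be an orientable surface of infinite type. Call an end of $\Sigma$ a sink if it is an attracting fixed point of some homeomorphism. We show that the finite and countable quotients of $\Mod(\Sigma)$ are governed by the ends with finite orbit.

(Dichotomy:) for arbitrary $\Sigma$, all finite quotients of $\Mod(\Sigma)$ are continuous modulo their centers if and only if every end with finite orbit is a sink.

(Trichotomy:) for stable $\Sigma$, we decide exactly when all subgroups of finite index are open, and exactly when all normal subgroups of countable index are open. When they are, they are pulled back from a single countable quotient. Up to a solvable kernel, this quotient is a finite index subgroup of a finite-type mapping class group, or a finite group of permutations of ends.

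For example, every finite quotient of the mapping class group of Jacob's ladder factors through the infinite dihedral group, although this mapping class group has discontinuous countable quotients.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The mapping class group of a surface of infinite type is uncountable, and has a great many normal subgroups (see \cite{AV} for background). Those of finite or countable index are the first ones to understand. They control every map to a finite or finitely generated group, and one would like to know that each of them has a topological explanation.

Calegari and Chen \cite{CC} proved that this is so for the complement of a Cantor set in a surface $S$ of finite type. Their Purity Theorem implies that all normal subgroups of countable index come from $\Mod(S)$, and that filling in the Cantor set does not change the abelianization. For the sphere and the plane this was also found by Vlamis \cite{Vlamis}, using work of Mann \cite{Mann}. Nothing of the kind can hold for all surfaces: Domat and Dickmann \cite{Domat} and Malestein and Tao \cite{MT} found big mapping class groups that map discontinuously onto $\Q$. The aim of this paper is to locate the boundary between these two behaviors, and to say what takes the place of $\Mod(S)$ on the good side of it.

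\subsection{Statement of results}

Throughout, $\Sigma$ is a connected orientable surface of infinite type without boundary, and homeomorphisms preserve orientation. We write $G=\Mod(\Sigma)$, with its usual Polish topology, and $\PMod(\Sigma)$ for the kernel of its action on the space of ends $E$. Let $\Efin\subset E$ be the set of ends whose $G$-orbit is finite. A \emph{region} is a closed connected subsurface $R\subset \Sigma$ bounded by a single circle, and $\Mod(R)\subset G$ is the group of classes supported in $R$. A \emph{neighborhood} of an end $x$ is a region that has $x$ among its ends.

A homeomorphism $s$ of $\Sigma$ is a \emph{contraction} at $x$ if there is a neighborhood $U$ of $x$, mapped into its own interior by $s$, such that $U,sU,s^2U,\dots$ is a basis of neighborhoods of $x$. We call $U$ a \emph{basin} of $x$. The end $x$ is a \emph{sink} if there is a contraction at $x$, and a \emph{local sink} if every neighborhood of $x$ supports one. Punctures are local sinks. The two ends of Jacob's ladder are sinks, but not local ones. The end of the Loch Ness monster is not a sink.

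The first theorem puts no restriction on the surface. We write $\mathfrak c=2^{\aleph_0}$.

\begin{dich}
Let $\Sigma$ be any surface of infinite type.
\begin{enumerate}
\item Suppose every end in $\Efin$ is a sink. Then for every surjection of $G$ onto a finite group $Q$, the induced map $G\to Q/Z(Q)$ is continuous.
\item Suppose some end with an orbit of finite size $k$ is not a sink. Then for every finite group $Q\ne1$ there are $2^{\mathfrak c}$ surjections $G\to Q\wr\Sym(k)$ with distinct kernels, under which the image of every open subgroup contains $Q^k$. Moreover $H_1(G;\Z/p)$ is uncountable for every prime $p$.
\end{enumerate}
\end{dich}

It follows that, for every $\Sigma$, all finite index subgroups of $G$ are open if and only if $H_1(G;\Z/p)$ is countable for all primes $p$ (Corollary~\ref{cor:serre}).

The second theorem describes the quotients themselves. We use two notions of Mann and Rafi \cite{MR}. An end is \emph{maximal} if it lies in a \emph{minimal set}, that is, a minimal nonempty closed $G$-invariant subset of $E$. An end $x$ is \emph{stable} if all its sufficiently small clopen neighborhoods in $E$ are homeomorphic, by homeomorphisms that fix $x$ and respect the set of nonplanar ends (see \cite[\S3]{BDR} for equivalent forms). A surface is stable if all its ends are.

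Let $\NN$ be the normal subgroup of $G$ generated by the groups $\Mod(U)$, where $U$ runs over the basins of maximal ends. When $\Efin$ is finite we also have a forgetful map $\pi$, defined as follows. If $\Sigma$ has finite genus, filling in all ends gives a closed surface $\Shat$, and $\pi$ is the map to the finite-type group $\Mod(\Shat,\Efin)$; its image has finite index. If $\Sigma$ has infinite genus, $\pi$ is the map to $\Sym(\Efin)$.

\begin{trich}
Suppose that every maximal end of $\Sigma$ with infinite orbit is stable.
\begin{enumerate}
\item If every end in $\Efin$ is a local sink, then a normal subgroup of $G$ has countable index if and only if it contains $\NN$.
\item If every end in $\Efin$ is a sink, but one of them is not local, then every subgroup of finite index contains $\NN$, but some normal subgroup of countable index is not closed.
\item If some end in $\Efin$ is not a sink, then $G$ has $2^{\mathfrak c}$ normal subgroups of finite index that are not closed, and its abelianization is uncountable.
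\end{enumerate}
In cases (1) and (2) the set $\Efin$ is finite, the group $\NN$ is open and lies in $[G,G]\cap\ker\pi$, and $\ker\pi/\NN$ is a countable solvable group of derived length at most $4$.
\end{trich}

The hypothesis holds for all stable surfaces, and in particular whenever $E$ is countable. The surfaces of \cite{CC} belong to case (1), and for them $\ker\pi/\NN$ is trivial.

The closest earlier classification is that of Bestvina, Domat and Rafi \cite{BDR}. Building on \cite{Mann, Domat, Dickmann, VlamisT}, they determined the stable surfaces for which \emph{every} homomorphism from $G$ to a separable group is continuous. Their condition constrains all ends, while ours involves only $\Efin$, and many surfaces in case (1) fail it (Example~\ref{ex:cantor}). The discontinuous maps in \cite{BDR} come from maps to $\Q$, so they do not decide whether subgroups of finite index are open. Field, Patel and Rasmussen \cite{FPR} showed that $[G,G]$ is open for a class of surfaces in which $\Efin$ consists of punctures.

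Our positive results use infinite products in the manner of Anderson \cite{Anderson} and \cite{CC}, and a pigeonhole argument of the kind found in \cite{RS}. The difficulty in case (2) is that a sequence of subsurfaces can only be translated at constant speed. We get around this by conjugating $Fs$ instead of $F$, where $F$ is the given infinite product and $s$ is a contraction (Lemma~\ref{lem:spread}). The negative results follow \cite{Domat} in using subsurface projections and an auxiliary puncture. We replace the Brooks-type quasimorphisms used there by maps to powers of an arbitrary countable group, which are multiplicative in all but $12$ coordinates. Counting many patterns at once, with boundedly many exceptions, is also the method of \cite{BBFw}, and ultrafilters were used to produce finite quotients of the Hawaiian earring group in \cite{CS}.

\section{The Dichotomy Theorem}

This section is devoted to finite quotients, for arbitrary $\Sigma$.

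\begin{thm}[Dichotomy Theorem]\label{thm:dichotomy}
Let $\Sigma$ be any surface of infinite type.
\begin{enumerate}
\item Suppose every end in $\Efin$ is a sink. Then for every surjection of $G$ onto a finite group $Q$, the induced map $G\to Q/Z(Q)$ is continuous.
\item Suppose some end with an orbit of finite size $k$ is not a sink. Then for every finite group $Q\ne1$ there are $2^{\mathfrak c}$ surjections $G\to Q\wr\Sym(k)$ with distinct kernels, under which the image of every open subgroup contains $Q^k$. Moreover $H_1(G;\Z/p)$ is uncountable for every prime $p$.
\end{enumerate}
\end{thm}

\subsection{An application}

\begin{corr}\label{cor:serre}
Every finite index subgroup of $G$ is open if and only if $H_1(G;\Z/p)$ is countable for every prime $p$.
\end{corr}
\begin{proof}
Let $G(e)$ be the subgroup generated by commutators and $e$th powers. If $G/G(p)=H_1(G;\Z/p)$ is uncountable then $G(p)$ is not open, so there is a sequence $g_n\to1$ outside $G(p)$. Some linear functional on $G/G(p)$ is nonzero on infinitely many $g_n$, and its kernel in $G$ is not open.

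Conversely, suppose each $G/G(p)$ is countable. Then each $G/G(e)$ is countable, and we are in case (1) of the theorem. Let $\varphi:G\to Q$ be a surjection to a finite group, and let $e$ be the exponent of $Z(Q)$. The values $\varphi([g,h])$ and $\varphi(g^e)$ depend only on the cosets of $g$ and $h$ modulo the open subgroup $\varphi^{-1}(Z(Q))$. So $G(e)\cap\ker\varphi$ is a countable union of continuous images of finite products of such cosets, and is therefore analytic. An analytic subgroup of countable index is nonmeager and has the Baire property, so it is open by Pettis' theorem \cite[9.9 and 21.6]{Kechris}. Hence $\ker\varphi$ is open.
\end{proof}

\subsection{Types and sinks}

We write $E(R)$ for the set of ends of a subsurface $R$, and $G_x$ for the stabilizer of an end $x$. For neighborhoods $U,V$ of $x$ we write $V\Subset U$ if $V$ lies in the interior of $U$. We then call $A(U,V)=U-\mathrm{int}\,V$ a \emph{shell} (around $x$). A nested sequence of neighborhoods \emph{shrinks to $x$} if it is a basis at $x$. A mapping class is \emph{trivial near $x$} if it has a representative that is the identity on a neighborhood of $x$.

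Suppose we are given a neighborhood of every end. Then there are finitely many disjoint regions $R_1,\dots,R_r$, each inside one of the given neighborhoods, whose complement has compact closure. The subgroup $\Mod(R_1)\cdots\Mod(R_r)$ is open. Therefore:
\begin{equation}\label{eq:open}
\text{a subgroup that contains $\Mod(U)$ for some neighborhood $U$ of each end is open.}
\end{equation}

The \emph{type} $[R]$ of a connected surface with compact boundary is the homeomorphism class of the surface obtained by capping the boundary with disks. Types form a commutative monoid under connected sum, which we write additively, and $\ta\le\tb$ means that $\ta+\tc=\tb$ for some $\tc$. This monoid is far from cancellative. We use the following consequences of the classification of surfaces \cite{Richards} without comment.
\begin{itemize}
\item A type is determined by the genus and the pair (ends, nonplanar ends). For surfaces of equal genus, each homeomorphism of these pairs is induced by one of the surfaces.
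\item If $[R]=[R']$, any orientation-preserving homeomorphism $\partial R\to\partial R'$ extends to a homeomorphism $R\to R'$.
\item A shell of type $\ta+\tb$ can be cut into an outer shell of type $\ta$ and an inner shell of type $\tb$. It also contains a region of type $\ta$.
\item Let $h:R\to R'$ be a homeomorphism between disjoint regions. Join them by an arc and thicken the union to a region of type $2[R]$. This region supports a homeomorphism equal to $h$ on $R$ and to $h^{-1}$ on $R'$, which we call a \emph{swap}.
\end{itemize}

\begin{lemma}\label{lem:periodic}
Let $U$ be a neighborhood of $x$ and $\td$ a type. Suppose that every shell $A(U,V)$ has type at most a multiple of $\td$, and that every neighborhood of $x$ contains a shell of type at least $\td$. Then there are neighborhoods $U=U_0\Supset U_1\Supset\cdots$ shrinking to $x$ with $[A(U_i,U_{i+1})]=\td$ for all $i$. If moreover the type $\tc$ of $\Sigma-\mathrm{int}\,U$ satisfies $\tc+\td=\tc$, then $U$ is a basin of $x$.
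\end{lemma}
\begin{proof}
Given $V\Subset U$, write $[A(U,V)]+\ta=n\td$ with $n\ge1$. Some shell $A(V,V'')$ has type at least $n\td$, hence at least $\ta$, so there is $V'\Subset V$ with $[A(V,V')]=\ta$. Then $A(U,V')$ can be cut into $n$ shells of type $\td$. The hypotheses hold for $V'$ in place of $U$, so we can repeat this with smaller and smaller $V$. For the last assertion, define a contraction by sending $\Sigma-\mathrm{int}\,U_0$ to $\Sigma-\mathrm{int}\,U_1$ and each shell to the next.
\end{proof}

If $s$ is a contraction with basin $U$, we call $\tb=[A(U,sU)]$ the \emph{period}. The first assertion of the lemma applies, with $\td=\tb$, to the connected sum of $U$ with any $\ta\le n\tb$. Thus
\begin{equation}\label{eq:absorb}
[U]+\ta=[U]\quad\text{whenever $\ta\le n\tb$ for some $n$,}
\end{equation}
by a homeomorphism that respects the end $x$. Note also that the orbit of any end in $E(U)-\{x\}$ accumulates at $x$. In particular $E(U)\cap \Efin\subset\{x\}$.

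Say that a neighborhood $U$ of $x$ is \emph{compressible} if it can be mapped into any given neighborhood of $x$ by a homeomorphism of $\Sigma$ that fixes $x$.

\begin{lemma}\label{lem:criterion}
Let $U$ be a compressible neighborhood of $x$. Suppose there is $V\Subset U$ such that every end in $E(U)-\{x\}$ has a $G$-translate in $E(A(U,V))$. Then $x$ is a sink with basin $U$.
\end{lemma}
\begin{proof}
If $x$ is planar then so is $U$, being compressible. If $x$ is nonplanar, shrink $V$ until $A(U,V)$ has positive genus. Shrinking further, we may assume that $V=gU$ for a homeomorphism $g$. Put $\td=[A(U,V)]$. Since $g$ maps the complement of $U$ to that of $V$, we have $\tc+\td=\tc$ in the notation of Lemma~\ref{lem:periodic}. By compressibility, every neighborhood of $x$ contains a shell of type $\td$.

The ends of any shell $A(U,V')$ split into finitely many clopen sets, each with a translate in $E(A(U,V))$. So for large $n$ they embed as a clopen set of ends of $n\td$, respecting planarity, and the genus of $A(U,V')$ is at most that of $n\td$. Hence $[A(U,V')]\le n\td$, and Lemma~\ref{lem:periodic} applies.
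\end{proof}

\subsection{Proof of the Dichotomy Theorem when all ends in $\Efin$ are sinks}

Fix a contraction $s$ at an end $x$, with basin $U$ and period $\tb$, and put $\Mod(U)_x=\Mod(U)\cap G_x$. The main step is the following.

\begin{prop}\label{prop:sink}
Let $\varphi$ be a homomorphism defined on a subgroup of $G$ that contains $s$ and $\Mod(U)_x$. Suppose that the image of $\varphi$ is abelian, or that it is countable and $\varphi(s)=1$. Then $\varphi$ kills $\Mod(U)_x$.
\end{prop}

Write $U_a=s^aU$ and $A[a,b]=A(U_a,U_b)$ for integers $0\le a<b$. A \emph{block product} is a homeomorphism $F=\prod_{i\ge0}f_i$, where $f_i$ is supported in a shell $A[a_i,b_i]$ and $b_i\le a_{i+1}$ for all $i$. The first lemma is a fragmentation of a familiar kind; compare \cite[\S3]{BDR}.

\begin{lemma}\label{lem:fragment}
A homeomorphism that is supported in $U$ and fixes $x$ is a product of two block products.
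\end{lemma}
\begin{proof}
Suppose $g$ is supported in $U_a$ and fixes $x$, and let $c>a$. Choose $e>c$ with $U_e\Subset gU_c$. The shells $A(U_a,U_c)$ and $A(U_a,gU_c)$ both have type $(c-a)\tb$, so
\[
(c-a)\tb+[A(U_c,U_e)]=[A(U_a,U_e)]=(c-a)\tb+[A(gU_c,U_e)].
\]
With $e'=e+c-a$, this says that $A(U_c,U_{e'})$ and $A(gU_c,U_{e'})$ have the same type. Hence $g|_{A[a,c]}$ extends to a homeomorphism $h$ supported in $A[a,e']$, and $g=hg'$ where $g'$ is supported in $U_c$ and fixes $x$. Applying this to $g^{-1}$ gives a similar factorization in the opposite order.

Use the two factorizations alternately: $g=h_1g_1$, $g_1=g_2h_2$, $g_2=h_3g_3$, and so on. Here $g_i$ is supported in $U_{c_i}$ and $h_i$ in $A[c_{i-1},e_i]$, and we are free to choose $c_{i+1}>e_i$. Then $h_1h_3h_5\cdots$ and $\cdots h_6h_4h_2$ are block products. Their product is $g$, since the supports of the $g_i$ leave every compact set.
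\end{proof}

For a block product $F=\prod f_i$ and a nondecreasing sequence $m=(m_0,m_1,\dots)$ of nonnegative integers, let
\[
F^{(m)}=\prod_{i\ge0}s^{m_i}f_is^{-m_i}.
\]
This is again a block product. It need not be conjugate to $F$, but the following is true.

\begin{lemma}\label{lem:spread}
The homeomorphisms $Fs$ and $F^{(m)}s$ are conjugate by a homeomorphism that is supported in $U$ and fixes $x$.
\end{lemma}
\begin{proof}
Let $F_k$ be the block product in which $f_i$ has been translated $\min(m_i,k)$ steps, so $F_0=F$. For $k\ge1$ write $F_{k-1}=R_kT_k$, where $T_k$ is the product of the blocks with $m_i\ge k$ and $R_k$ is the product of the others. These two factors commute, and $F_k=R_k\,sT_ks^{-1}$. Therefore
\[
T_k^{-1}(F_{k-1}s)T_k=R_ksT_k=F_ks .
\]
So $J_k=T_1\cdots T_k$ satisfies $FsJ_k=J_kF_ks$. On any compact set $F_k$ is eventually equal to $F^{(m)}$. Since $T_k$ is supported in $U_{k-1}$, the sequence $J_k$ is also eventually constant on any compact set.

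We claim that the same is true of $J_k^{-1}=T_k^{-1}\cdots T_1^{-1}$. Let $C_r=\Sigma-U_r$ and fix $i$. For $r=b_i+\min(m_i,k-1)$, the curve $\partial U_r$ is the inner boundary of the $i$th block of $F_{k-1}$, so $T_k$ preserves $C_r$. By induction on $k$,
\[
J_k^{-1}(C_{b_i})\subset C_{b_i+\min(m_i,k)}\subset C_{b_i+m_i}.
\]
For $k>b_i+m_i$ the map $T_k$ is the identity on the last set. Thus $J_k^{-1}$ is eventually constant on $C_{b_i}$, and these sets exhaust $\Sigma$.

It follows that $J_k$ converges to a homeomorphism $J$ supported in $U$, with $FsJ=JF^{(m)}s$. It fixes $x$ because $J(U_{b_i+m_i})\subset U_{b_i}$ for all $i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sink}]
Under either hypothesis, Lemma~\ref{lem:spread} shows that $\varphi(F^{(m)})$ is conjugate to $\varphi(F)$ for all $F$ and $m$. By Lemma~\ref{lem:fragment} it suffices to kill a block product $F=\prod f_i$.

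Let $P_n=f_0\cdots f_n$, which is supported in $A[0,b_n]$. Put $r_0=0$ and $r_{n+1}=2r_n+b_n$. For an infinite set $D=\{d_0<d_1<\cdots\}\subset\N$ consider the block products
\[
W_D=\prod_{k\ge0}s^{r_{d_k}}P_{d_k}s^{-r_{d_k}},\qquad
W_D'=\prod_{k\ge0}s^{r_{d_{k+1}}}P_{d_k}s^{-r_{d_{k+1}}}.
\]
The differences $r_{d_{k+1}}-r_{d_k}$ are nondecreasing, because $r_{n+1}\ge 2r_n$. So $\varphi(W'_D)$ is conjugate to $\varphi(W_D)$. In the product $(W_D')^{-1}W_D$, each $P_{d_{k-1}}$ cancels the beginning of $P_{d_k}$. What remains is
\[
(W'_D)^{-1}W_D=F^{(m)},\qquad\text{where $m_i=r_{d_k}$ for $d_{k-1}<i\le d_k$}
\]
(with $d_{-1}=-1$). If the image of $\varphi$ is abelian, this already gives $\varphi(F)=1$.

If the image is countable, it remains to find an infinite $D$ with $\varphi(W_D)=1$. Using Dedekind cuts and a bijection $\N\to\Q$, choose infinite sets $D_t\subset \N$ for $t\in\R$ such that, whenever $t<t'$, we have $D_t\subset D_{t'}$ and $D_{t'}-D_t$ is infinite. Two of the elements $W_{D_t}$ have the same image, and we take $D$ to be the difference of the two sets.
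\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}(1)]
Let $\varphi:G\to Q$ be the surjection and $N$ its kernel. For each end $x$, the group $\varphi(\Mod(U))$ is the same for all sufficiently small neighborhoods $U$ of $x$; call it $Q_x$. By \eqref{eq:open} it suffices to show that each $Q_x$ is central.

Suppose $x\in\Efin$, and let $s$ be a contraction with basin $U$. Some positive power of $s$ lies in $N$, and it is a contraction with the same basin. Since $x$ is the only end of $U$ with finite orbit, $\Mod(U)=\Mod(U)_x$. So $Q_x=1$ by Proposition~\ref{prop:sink}.

Suppose $x\notin\Efin$, so that the $N$-orbit of $x$ is infinite, and let $g\in G$. We show that $\varphi(g)$ centralizes $Q_x$. Multiplying $g$ by an element of $N$, we may assume $gx\ne x$. Choose $h\in N$ with $hx\notin\{x,gx\}$, and $U$ so small that $\varphi(\Mod(U))=Q_x$ and $U,gU,hU$ are disjoint. Let $\sigma$ be a swap of $U$ and $gU$ that agrees with $g$ on $U$ and is supported away from $hU$. Then $\sigma$ commutes with $\Mod(hU)$, whose image is $Q_x$. Since $gfg^{-1}=\sigma f\sigma^{-1}$ for all $f\in\Mod(U)$, we are done.
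\end{proof}

\subsection{Proof of the Dichotomy Theorem when some end in $\Efin$ is not a sink}

Say that a mapping class \emph{carries} $U$ into $V$ if one of its representatives does.

\begin{defn}\label{def:obstructed}
A subgroup $H\subset G_x$ is \emph{obstructed} if there are subgroups $H_1\subset H_2\subset\cdots$ with union $H$, and neighborhoods $U_1\Supset V_1\Supset U_2\Supset V_2\Supset\cdots$ shrinking to $x$, such that $H_1$ contains $\Mod(U_1)\cap\PMod(\Sigma)$ and no element of $H_n$ carries $U_n$ into $V_n$.
\end{defn}

\begin{lemma}\label{lem:obstructed}
If $x$ is not a sink then $G_x$ is obstructed.
\end{lemma}
\begin{proof}
If no neighborhood of $x$ is compressible, we may take $H_n=G_x$ for all $n$. Otherwise let $U_0$ be compressible, and let $U_0\Supset U_1\Supset\cdots$ shrink to $x$. Let $Z_n$ be the set of ends of $U_0$ that have no $G$-translate in $E(A(U_0,U_n))$. Then $Z_n\subset E(U_n)$, and by Lemma~\ref{lem:criterion} the set $Z_n$ contains an end other than $x$. Choose $V_n\Subset U_n$ with $Z_n\not\subset E(V_n)$, and let $H_n$ be the stabilizer of the set $Z_n$ in $G_x$. It contains $\PMod(\Sigma)$, and none of its elements carries $U_n$ into $V_n$.

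Since $Z_{n+1}$ is the intersection of $Z_n$ with a $G$-invariant set, $H_n\subset H_{n+1}$. If $g\in G_x$, then $g^{\pm1}E(U_n)\subset E(U_0)$ for large $n$, whence $g^{\pm1}Z_n\subset Z_n$ and $g\in H_n$. Finally, pass to a subsequence to arrange $V_n\Supset U_{n+1}$.
\end{proof}

For a countable group $\Gamma$, let $\Gamma^\infty$ be the quotient of $\prod_{n\ge1}\Gamma^n$ by the normal subgroup of sequences whose $n$th term has a bounded number of nontrivial coordinates, independently of $n$. If $\Gamma\neq1$ then $\Gamma^\infty$ is uncountable. The last sentence of the next proposition will only be needed in \S\ref{subsec:nonlocal}.

\begin{prop}\label{prop:wild}
Let $H\subset G_x$ be obstructed and let $\Gamma$ be a countable group. There is a homomorphism $\Phi:H\to\Gamma^\infty$ such that
\begin{enumerate}
\item $\Phi$ kills every element of $H$ that is trivial near $x$; and
\item every element of $\Gamma^\infty$ is the image of some $f=\prod f_n\in H$, where the $f_n$ have disjoint compact supports converging to $x$.
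\end{enumerate}
Suppose further that $g_1,g_2,\ldots\in G_x$ normalize $H$, and that for each $i$ and all large $n$ no element of $H_n$ carries $U_n$ into $g_iU_n$, or $g_iU_n$ into $V_n$; then $\Phi$ and the elements $f$ in (2) can be chosen so that $\Phi(g_ifg_i^{-1})=1$ for all $i$.
\end{prop}

The proof rests on the strong projection axioms of Bestvina, Bromberg, Fujiwara and Sisto \cite{BBFS}. Let $\YY$ be a set, with numbers $d_Y(X,Z)\ge0$ defined for $X,Z\in\YY-\{Y\}$. The axioms say that each $d_Y$ is symmetric and satisfies the triangle inequality, and that for some constant $\theta$:
\begin{enumerate}
\item[(P1)] $d_Y(X,X)\le\theta$;
\item[(P2)] for fixed $X,Z$, only finitely many $Y$ have $d_Y(X,Z)>\theta$;
\item[(P3)] if $d_Y(X,Z)>\theta$ then $d_Z(X,\cdot)=d_Z(Y,\cdot)$.
\end{enumerate}
Fix $L\ge2\theta$ and let $I(X,Z)=\{Y\ne X,Z: d_Y(X,Z)>L\}$. Declare $W<Y$ if $d_W(X,Y)>\theta$. By \cite[Lemma~2.2 and Prop.~2.3]{BBFS} this is a total order on $I(X,Z)$, and it is reversed when $X$ and $Z$ are exchanged. Let $w(X,Z)$ be the list of the numbers $d_Y(X,Z)$, for $Y\in I(X,Z)$ in order. We regard it as a word whose letters are real numbers. Thus $w(Z,X)$ is the reversed word $\overline{w(X,Z)}$, and $w(X,X)$ is empty. Part (2) below is a labelled version of \cite[Lemma~3.6]{BBFS}.

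\begin{lemma}\label{lem:words}
\leavevmode
\begin{enumerate}
\item If $d_Y(X,Z)>L$ then $w(X,Z)=w(X,Y)\cdot d_Y(X,Z)\cdot w(Y,Z)$.
\item For any $X_1,X_2,X_3\in\YY$ there are words $u_1,u_2,u_3$ such that $w(X_i,X_j)=u_iv_{ij}\overline{u_j}$ for $i\ne j$, where each $v_{ij}$ has at most three letters.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose $d_W(X,Y)>\theta$ and $d_Y(X,Z)>\theta$. By (P3), $d_Y(W,Z)=d_Y(X,Z)>\theta$. So (P1) and (P3) give
\begin{equation}\label{eq:star}
W\ne Z\quad\text{and}\quad d_W(Z,\cdot)=d_W(Y,\cdot).
\end{equation}
It follows that the predecessors of $Y$ in $I(X,Z)$ are exactly the elements of $I(X,Y)$, with the same order and the same labels. Together with the symmetric statement, this proves (1).

For $\{i,j,k\}=\{1,2,3\}$, let $I_i$ be the set of $W\in I(X_i,X_j)$ with $W\ne X_k$ and $d_W(X_j,\cdot)=d_W(X_k,\cdot)$. This set, its order and its labels do not change if $j$ and $k$ are exchanged. Let $u_i$ be the word it spells. By \eqref{eq:star}, if $Y\in I(X_i,X_j)-\{X_k\}$ satisfies $d_Y(X_i,X_k)>\theta$, then all predecessors of $Y$ lie in $I_i$. In particular $I_i$ is an initial segment of $I(X_i,X_j)$. Likewise $I_j$ is a final segment, and the two are disjoint by (P1).

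Every $Y\in I(X_i,X_j)-\{X_k\}$ has $d_Y(X_i,X_k)>\theta$ or $d_Y(X_j,X_k)>\theta$. So the only possible elements outside $I_i\cup I_j$ are $X_k$, the last element of the first kind, and the first element of the second kind.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:wild}]
The end $x$ is not a puncture, or else the identity class would carry $U_n$ into $V_n$ for large $n$. All hypotheses survive shrinking the $V_n$ and passing to a subsequence. So we may assume that each of $\Sigma-U_1$, $A(U_n,V_n)$ and $A(V_n,U_{n+1})$ has genus at least two or contains at least four ends of $\Sigma$.

Choose a point $p\notin U_1$ and put $\Sigma'=\Sigma-p$. Let $\widetilde H_n$ be the group of homeomorphisms that fix $p$ and represent elements of $H_n$. We also represent the $g_i$ by homeomorphisms fixing $p$. Choose a connected finite-type subsurface $K_n\subset A(U_n,V_n)$ of complexity at least two, with $\partial U_n$ and $\partial V_n$ among its boundary curves. We take its boundary curves to be essential, nonperipheral and pairwise nonisotopic in $\Sigma'$.

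\smallskip
\emph{Step 1: projections.} Fix $n$ and write $K=K_n$. Let $\YY$ be the $\widetilde H_n$-orbit of $K$, taken up to isotopy in $\Sigma'$. We first observe:
\begin{itemize}
\item[($*$)] if $W$ is a neighborhood of $x$ with $p\notin W$ and $\partial W\cap K=\emptyset$, then $U_n\subset W$ or $W\subset V_n$.
\end{itemize}
Indeed, $\partial W$ lies in a component $D$ of $\Sigma-K$, and the connected set $\Sigma-D$ lies on one side of $\partial W$. So $\Sigma-D$ cannot contain both $p$ and $V_n$. Hence $D$ is $\Sigma-U_n$ or $\mathrm{int}\,V_n$, and these give the two alternatives.

Suppose $h\in\widetilde H_n$ and $hK\cap K=\emptyset$. Neither $h$ nor $h^{-1}$ maps $U_n$ into $V_n$, so ($*$) gives $U_n\subset hU_n$ and $hV_n\subset V_n$. Then the connected set $hK$ meets both $\Sigma-U_n$ and $V_n$, and so it meets $K$, a contradiction. Thus no two members of $\YY$ can be isotoped apart. Distinct members cannot be nested either, since they have the same Euler characteristic. So for distinct $X,Y\in\YY$ the multicurve $\partial X$ cuts $Y$, and it has a subsurface projection $\pi_Y(X)$ to the curve graph of $Y$, of uniformly bounded diameter \cite{MM2}. Let $d^\pi_Y(X,Z)$ be the diameter of $\pi_Y(X)\cup\pi_Y(Z)$.

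These projections satisfy the axioms of \cite{BBF}, as in \cite{Domat,HQR}. Namely, $d_Y^\pi(X,Z)$ and $d^\pi_X(Y,Z)$ cannot both exceed a universal constant (Behrstock's inequality \cite{Behrstock}; see \cite{Mangahas} for universality). Moreover, for fixed $X,Z$ only finitely many $d^\pi_Y(X,Z)$ exceed a universal constant. To see this, take a finite-type subsurface $R$ containing $X\cup Z$. If $Y$ cannot be isotoped into $R$, it is cut by $\partial R$, which is disjoint from $\partial X$ and $\partial Z$; and for $Y\subset R$ we can quote \cite[\S5.1]{BBF}. By \cite[Thm.~4.1]{BBFS}, a system with these properties can be changed equivariantly, by a bounded amount, into one that satisfies the strong axioms. So there are $\widetilde H_n$-invariant functions $d_Y$ satisfying the strong axioms, with $|d_Y-d_Y^\pi|$ uniformly bounded.

Let $t$ be the Dehn twist about a curve in $A(U_n,U_{n+1})$ that crosses $\partial V_n$ essentially, so that $tK\ne K$. Using (P2), choose $L\ge 2\theta$ so large that $w(K,tK)$ is empty.

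If the $g_i$ are given, we impose one more condition on $L$. Let $\mathcal C_n$ be the set of those curves $g_i\partial U_n$, $i\le n$, that cut every member of $\YY$. By ($*$) and the hypothesis, for each $i$ we have $g_i\partial U_n\in\mathcal C_n$ once $n$ is large. For $c\in\mathcal C_n$, the numbers $d^\pi_Y(K,c)$ are bounded independently of $Y$, in terms of the intersection number of $c$ with $\partial K$. If $h\in\widetilde H_n$ preserves $c$, then
\[
d^\pi_Y(K,hK)\le d^\pi_Y(K,c)+d^\pi_{h^{-1}Y}(c,K).
\]
So we may take $L$ so large that $w(K,hK)$ is empty whenever $h$ preserves a curve of $\mathcal C_n$.

\smallskip
\emph{Step 2: realizing words.} Let $q$ be a product of Dehn twists in $K$ that is pseudo-Anosov on $K$. Its orbits in the curve graph are unbounded \cite{MM1}, so the numbers $\lambda(k)=d_K(t^{-1}K,q^ktK)$ take infinitely many values greater than $L$. Let $\mathcal A$ be the set of these values. We claim that if $\lambda(k_1),\dots,\lambda(k_m)\in\mathcal A$, then
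\begin{equation}\label{eq:realize}
w(K,hK)=\lambda(k_1)\cdots\lambda(k_m)\qquad\text{for } h=tq^{k_1}tq^{k_2}\cdots tq^{k_m}t .
\end{equation}
Put $X_0=K$ and $X_i=tq^{k_1}\cdots tq^{k_{i-1}}tK$ for $1\le i\le m+1$. By invariance, $w(X_i,X_{i+1})$ is empty and $d_{X_i}(X_{i-1},X_{i+1})=\lambda(k_i)$. By (P3) and induction, $X_i\neq X_0$ and $d_{X_i}(X_0,\cdot)=d_{X_i}(X_{i-1},\cdot)$ for $i\ge1$. So $d_{X_i}(X_0,X_{i+1})=\lambda(k_i)$, and \eqref{eq:realize} follows from Lemma~\ref{lem:words}(1).

\smallskip
\emph{Step 3: a map to $\Gamma^n$.} Choose pairwise distinct letters $\alpha(j,\gamma),\beta(j,\gamma)\in\mathcal A$, for $1\le j\le n$ and $\gamma\in\Gamma$. Assign to the two-letter word $\alpha(j,\gamma)\beta(j,\gamma)$ the element of $\Gamma^n$ with $\gamma$ in coordinate $j$ and $1$ elsewhere. Assign the inverse element to the reversed word, and the identity to all other two-letter words. For any word $w$, let $\psi(w)\in\Gamma^n$ be the product, in order, of the elements assigned to its pairs of consecutive letters. Then $\psi(\overline w)=\psi(w)^{-1}$. Define
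\[
\Psi_n:\widetilde H_n\to\Gamma^n,\qquad \Psi_n(h)=\psi(w(K,hK)).
\]
In the situation of Lemma~\ref{lem:words}(2), at most four pairs of consecutive letters of $w(X_i,X_j)$ lie neither in $u_i$ nor in $\overline{u_j}$. So $\psi(w(X_i,X_j))$ agrees with $\psi(u_i)\psi(u_j)^{-1}$ in all but four coordinates. Applying this to $K,gK,ghK$, and using $w(gK,ghK)=w(K,hK)$, we find that
\begin{equation}\label{eq:twelve}
\text{$\Psi_n(gh)$ and $\Psi_n(g)\Psi_n(h)$ differ in at most $12$ coordinates.}
\end{equation}
The word $\alpha(1,\gamma_1)\beta(1,\gamma_1)\cdots\alpha(n,\gamma_n)\beta(n,\gamma_n)$ is sent by $\psi$ to $(\gamma_1,\dots,\gamma_n)$. So by \eqref{eq:realize}, every element of $\Gamma^n$ is $\Psi_n(f_n)$ for some $f_n$ with compact support in the interior of $A(U_n,U_{n+1})$.

\smallskip
\emph{Step 4: letting $n$ vary.} For $h\in\bigcup\widetilde H_n$ the element $\Psi_n(h)$ is defined for all large $n$. Let $\Phi(h)\in\Gamma^\infty$ be the class of this sequence. By \eqref{eq:twelve}, $\Phi$ is a homomorphism. It kills $h$ whenever $hK_n$ is isotopic to $K_n$ in $\Sigma'$ for all large $n$. This is the case if there is an isotopy $h_\tau$ from $h$ to the identity in $\Sigma$, because the compact path $h_\tau^{-1}(p)$ misses $K_n$ for large $n$. So $\Phi$ descends to $H$. It is also the case if $h$ is the identity near $x$, which proves (1).

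Given any element of $\prod\Gamma^n$, choose the $f_n$ as in Step 3 and let $f=\prod f_n$. This lies in $\Mod(U_1)\cap\PMod(\Sigma)\subset H_1$, and $fK_n=f_nK_n$, so $\Psi_n(f)=\Psi_n(f_n)$. This proves (2). Finally, $g_ifg_i^{-1}$ preserves the curve $g_i\partial U_n$, so $\Psi_n(g_ifg_i^{-1})=1$ for all large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}(2)]
Let $x$ be an end that is not a sink, with orbit $\{t_1x,\dots,t_kx\}$. Lemma~\ref{lem:obstructed} and Proposition~\ref{prop:wild} give a homomorphism $\Phi:G_x\to Q^\infty$. Induce it to a homomorphism $G\to Q^\infty\wr\Sym(k)$, which records the permutation $i\mapsto g(i)$ of the orbit and the elements $\Phi(t_{g(i)}^{-1}gt_i)$.

Swaps realize all transpositions of the orbit. Removing finitely many factors from $f=\prod f_n$ does not change $\Phi(f)$, so we may take $f$ to be supported in an arbitrarily small neighborhood of $x$. Then $t_ift_i^{-1}$ lies in any given open subgroup of $G$, and it maps to $\Phi(f)$ in the $i$th factor and to $1$ in the others. Thus the induced homomorphism is onto, and the image of every open subgroup contains $(Q^\infty)^k$. For $Q=\Z/p$, summing the $k$ coordinates maps $G$ onto the uncountable vector space $Q^\infty$.

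It remains to find $2^{\mathfrak c}$ surjections $Q^\infty\to Q$ with distinct kernels. The coordinates of $\prod Q^n$ are indexed by the set $\Delta$ of pairs $(n,j)$ with $1\le j\le n$, whose $n$th row has $n$ elements. Let $\omega$ be one of the $2^{\mathfrak c}$ nonprincipal ultrafilters on the set of rows. There is an ultrafilter on $\Delta$ that contains the union of each $\omega$-large set of rows, and the complement of each set whose intersections with the rows have bounded size. Taking limits along it gives a surjection $Q^\infty\to Q$, and the kernel determines $\omega$.
\end{proof}

\section{The Trichotomy Theorem}

We now turn to the description of the quotients. Recall that $\NN$ is generated by the classes supported in basins of maximal ends, and that $\pi$ is the forgetful map to $\Mod(\Shat,\Efin)$ in finite genus and to $\Sym(\Efin)$ in infinite genus.

\begin{thm}[Trichotomy Theorem]\label{thm:trichotomy}
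Suppose that every maximal end of $\Sigma$ with infinite orbit is stable.
\begin{enumerate}
\item If every end in $\Efin$ is a local sink, then a normal subgroup of $G$ has countable index if and only if it contains $\NN$.
\item If every end in $\Efin$ is a sink, but one of them is not local, then every subgroup of finite index contains $\NN$, but some normal subgroup of countable index is not closed.
\item If some end in $\Efin$ is not a sink, then $G$ has $2^{\mathfrak c}$ normal subgroups of finite index that are not closed, and its abelianization is uncountable.
\end{enumerate}
In cases (1) and (2) the set $\Efin$ is finite, the group $\NN$ is open and lies in $[G,G]\cap\ker\pi$, and $\ker\pi/\NN$ is a countable solvable group of derived length at most $4$.
\end{thm}

Part (3) is contained in Theorem~\ref{thm:dichotomy}. The stability hypothesis is in force for the rest of the proof and in the applications.

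\subsection{Applications and examples}

The first consequence is immediate.

\begin{corr}
In cases (1) and (2), the group $G$ has the same abelianization and the same profinite completion as the countable group $G/\NN$. Every surjection from $G$ onto a finite group without nontrivial solvable normal subgroups factors through $\pi$. In case (1) the same holds for countable groups.
\end{corr}

We also obtain the alternative of \cite{CC} for normal subgroups of arbitrary index. The proof is at the end of \S\ref{subsec:basins}.

\begin{corr}\label{cor:purity}
Suppose $\Efin$ consists of punctures. Then every normal subgroup of $G$ either contains $\NN$ or fixes some infinite minimal set of ends pointwise.
\end{corr}

In the examples, sinks are recognized with Lemma~\ref{lem:periodic} and local sinks with Lemma~\ref{lem:local} below.

\begin{exmp}[Cantor sets]\label{ex:cantor}
Let $\Sigma$ be a surface $S$ of finite type minus a Cantor set. This is case (1). The basins of the points of the Cantor set are the dividing disks of \cite{CC}, where it is shown that $G/\NN=\Mod(S)$.

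Now let $\Sigma$ be a stable planar surface whose maximal ends form a Cantor set, each point of which is accumulated by ends of type $\omega+1$. Then $\Efin$ is empty, so this is again case (1), and every homomorphism from $G$ to a countable group is continuous. By \cite[Thm.~A]{BDR}, however, $G$ does not have automatic continuity.
\end{exmp}

\begin{exmp}[Finitely many ends]
Let $\Sigma$ have exactly $k$ ends, all nonplanar. For $k=1$ this is case (3). For $k\ge2$ it is case (2), and the period of an end can be taken to be a torus. Here $\NN$ is the closure of the compactly supported classes, by Lemma~\ref{lem:fragment} and the proof of Lemma~\ref{lem:pure}. By \cite{APV}, $G/\NN$ is therefore an extension of $\Sym(k)$ by $\Z^{k-1}$. For Jacob's ladder ($k=2$) it is the infinite dihedral group.
\end{exmp}

\begin{exmp}[Countably many ends]
Let $\Sigma$ be planar with end space $\omega^\alpha\cdot k+1$, where $\alpha\ge1$. Then $\Efin$ consists of the $k$ ends of rank $\alpha$. If $\alpha$ is a limit ordinal they are not sinks, since the ranks occurring in a period would be bounded below $\alpha$. If $\alpha=\beta+1$ and $k=1$ the top end is not a sink either, since the complement of a basin would contain only finitely many ends of rank $\beta$ and so could not absorb a period. These surfaces belong to case (3). If $\alpha$ is a successor and $k\ge2$ we are in case (2).
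\end{exmp}

\subsection{Local sinks}

\begin{lemma}\label{lem:local}
Let $x$ be a sink with contraction $s$, basin $U$ and period $\tb$. The following are equivalent.
\begin{enumerate}
\item $x$ is a local sink.
\item $(n+1)\tb\le n\tb$ for some $n\ge1$.
\item There are neighborhoods $U=U_0\Supset U_1\Supset\cdots$ shrinking to $x$ such that all the shells $A(U_i,U_j)$, $i<j$, have the same type.
\end{enumerate}
In this case every normal subgroup of countable index in $G$ contains a contraction at $x$.
\end{lemma}
\begin{proof}
Assume (1). Let $s'$ be a contraction supported in $U$, with basin $U'\Subset U$, and let $\ta=[A(U,U')]$. Then $\ta=\ta+[A(U',s'^kU')]$ for all $k\geq1$. For large $k$ the last shell contains some $A(s^jU,s^{j+1}U)$, so $\ta+\tb\le\ta$. Since $\ta\le n\tb$ for some $n$, we get (2).

Assume (2), and write $n\tb=n\tb+\tb'$ with $\tb\le\tb'$. Since $n\tb\le n\tb'$, we have $n\tb'+\tb'=n\tb'$. So $\td=n\tb'$ satisfies $\td+\td=\td$ and $\tb\le\td\le n^2\tb$. Lemma~\ref{lem:periodic} gives (3).

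Assume (3). Each $U_i$ supports a contraction, which sends $A(U_i,U_{i+1})$ to $A(U_i,U_{i+2})$ and each later shell to the next. This gives (1). Moreover, for each real $t>1$ there is a homeomorphism $h_t$ supported in $U_0$ with $h_tU_i=U_{\lfloor ti\rfloor}$ for all $i$. A normal subgroup of countable index contains $h_{t'}h_t^{-1}$ for some $t<t'$. This map sends $U_{\lfloor ti\rfloor}$ into $U_{\lfloor t(i+1)\rfloor}$ for all large $i$, so it is a contraction.
\end{proof}

A maximal end with infinite orbit is accumulated by its own orbit, because an infinite minimal set has no isolated points.

\begin{lemma}\label{lem:stable}
A stable maximal end $x$ with infinite orbit is a local sink.
\end{lemma}
\begin{proof}
Choose a neighborhood $U$ of $x$ that is planar if $x$ is, is small enough for the definition of stability, and is disjoint from one of its translates. Let $\tc$ be the type of its complement, so $[U]\le\tc$. For any $V\Subset U$ there is a homeomorphism $U\to V$ fixing $x$. Hence $[U]+[A(U,V)]=[U]$, and so $\tc+[A(U,V)]=\tc$. The homeomorphism therefore extends to $\Sigma$, and $U$ is compressible.

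Some shell $A(U,V)$ has a point of the orbit of $x$ among its ends, and by compressibility it contains a translate of $U$. By Lemma~\ref{lem:criterion}, $x$ is a sink with basin $U$. Its period satisfies $[U]\le n\tb$ for some $n$, and $[U]+\tb=[U]$. Thus $n\tb+\tb=n\tb$, and Lemma~\ref{lem:local} applies.
\end{proof}

\subsection{Proof that the normal subgroups contain $\NN$}\label{subsec:basins}

In this subsection and the next we are in case (1) or (2). By Lemma~\ref{lem:stable} every maximal end is then a sink.

The orbit closure of any end contains a minimal set, so every end lies in a basin of a maximal end. By \eqref{eq:open} the group $\NN$ is open, and so it has countable index. A basin of $x$ meets only the minimal set containing $x$. By compactness there are finitely many minimal sets, and in particular $\Efin$ is finite. A basin contains at most one point of $\Efin$, and it is planar if $\Sigma$ has finite genus. Hence $\NN\subset\ker\pi$.

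\begin{lemma}\label{lem:contains}
Let $N$ be a normal subgroup of $G$. Suppose that every maximal end $x$ has a neighborhood $V$ with $\Mod(V)_x\subset N$. Then $\NN\subset N$.
\end{lemma}
\begin{proof}
If $x\in\Efin$, then $\Mod(V)=\Mod(V)_x$ once $V$ lies in a basin. Otherwise $V$ contains a neighborhood of another point of the orbit that does not have $x$ as an end. In either case normality gives $\Mod(V')\subset N$ for some neighborhood $V'$ of $x$. Every basin of $x$ is mapped into $V'$ by a power of its contraction.
\end{proof}

By Proposition~\ref{prop:sink}, the hypothesis of this lemma holds for $N=[G,G]$. It holds for any normal subgroup of finite index, since such a subgroup contains a positive power of each contraction. In case (1) it holds for any normal subgroup of countable index, by Lemmas~\ref{lem:local} and~\ref{lem:stable}. This proves part (1) of Theorem~\ref{thm:trichotomy} and the first half of part (2).

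\begin{proof}[Proof of Corollary~\ref{cor:purity}]
Suppose the normal subgroup $N$ fixes no infinite minimal set pointwise. Its fixed set in $E$ is closed and $G$-invariant, so $N$ moves every maximal end $x$ with infinite orbit. Choose $g\in N$ and a neighborhood $W$ of $x$ with $gW\cap W=\emptyset$. For $f,h\in\Mod(W)$ we have $[f,h]=[[f,g],h]\in N$, so $\Mod(W)$ has abelian image in $G/N$. Now $W$ supports a contraction with a basin $U\subset W$, and Proposition~\ref{prop:sink} gives $\Mod(U)_x\subset N$. For a basin of a puncture $\Mod(U)$ is trivial. Apply Lemma~\ref{lem:contains}.
\end{proof}

\subsection{Proof that $\ker\pi/\NN$ is solvable}

Let $x_1,\dots,x_m$ be the points of $\Efin$, together with one point from each infinite minimal set. Fix a contraction and a basin at each $x_i$, with period $\tb_i$. By a \emph{standard basin} of $x_i$ we mean a forward iterate of the chosen one. Call a region \emph{$i$-small} if its type is at most a multiple of $\tb_i$, and \emph{small} if it is $i$-small for some $i$. We use two observations.
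\begin{enumerate}
\item[(S1)] Every end outside $\Efin$ has a small neighborhood, since its orbit accumulates at some $x_i$. For the same reason, if $x_i\notin\Efin$ then the standard basins of $x_i$ are $i$-small.
\item[(S2)] If $W$ is $i$-small and $E(W)$ misses some point of the orbit of $x_i$, then $\Mod(W)\subset\NN$. Indeed, a basin of that point contains a region of the same type disjoint from $W$, and we can conjugate by a swap. In particular, a swap of two $i$-small regions lies in $\NN$, provided that together they miss a point of the orbit of $x_i$.
\end{enumerate}
Let $G^0=\ker\pi$. Let $G^1\subset G^0$ consist of the classes that have a representative equal to the identity near all the $x_i$, and let $G^2=G^0\cap\PMod(\Sigma)$. The next three lemmas show that $G^0/\NN$ has derived length at most $4$.

\begin{lemma}
$[G^0,G^0]\subset G^1\NN$.
\end{lemma}
\begin{proof}
Let $f,g$ represent elements of $G^0$. Choose disjoint basins for the points of $\Efin$, and let $U$ be the basin of one of them, $x$. For neighborhoods $W\Subset U$ of $x$ put $\tau(W)=[A(U,W)]$. Fix $W_0$ with $W_0,fW_0,gW_0\Subset U$. For $W\Subset W_0$ we have
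\[
\tau(fW)+\tau(W_0)=\tau(fW_0)+[A(W_0,W)]+\tau(W_0)=\tau(fW_0)+\tau(W),
\]
and likewise for $g$. So for small $W$,
\[
\tau(fgW)+2\tau(W_0)=\tau(fW_0)+\tau(gW_0)+\tau(W)=\tau(gfW)+2\tau(W_0).
\]
Since $\tau(W_0)$ is at most a multiple of the period, there is $W'\Subset W$ with $2\tau(W_0)\le[A(W,W')]$. Then $\tau(fgW')=\tau(gfW')$. Hence $[f,g]:gfW'\to fgW'$ extends to a homeomorphism supported in $U$. Doing this for each $x\in\Efin$, we see that $[f,g]$ is equal modulo $\NN$ to a homeomorphism $h$ that is the identity near $\Efin$.

Now let $x_i\notin\Efin$. Choose a neighborhood $V$ of $x_i$ and a translate $V'$ disjoint from $V\cup hV$. If $V$ is small enough, these three regions are $i$-small, and they miss the other $x_j$ and some point of the orbit of $x_i$. Follow $h$ by a swap $hV\to V'$ and a swap $V'\to V$, chosen so that the composition is the identity on $V$. The swaps lie in $\NN$ by (S2), and are the identity near the other $x_j$. After doing this for each $i$ we have an element of $G^1$.
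\end{proof}

\begin{lemma}
$[G^1,G^1]\subset G^2\NN$.
\end{lemma}
\begin{proof}
Let $f,g\in G^1$ be the identity on disjoint standard basins $V_1,\dots,V_m$. By (S1), the remaining ends are the ends of finitely many disjoint small regions $R_a$ outside the $V_i$. For each $a$ choose $i$ such that $R_a$ is $i$-small, and a region $R'_a\subset V_i$ of the same type with $x_i\notin E(R_a')$. We can take the $R'_a$ to be disjoint. The product $\sigma$ of swaps $R_a\leftrightarrow R_a'$ lies in $\NN$ by (S2). The elements $f$ and $\sigma g\sigma^{-1}$ act on $E$ with disjoint supports, so their commutator lies in $G^2$.
\end{proof}

\begin{lemma}\label{lem:pure}
$G^2\NN/\NN$ is nilpotent of class at most two.
\end{lemma}
\begin{proof}
Let $\Mod_c(\Sigma)$ be the group of compactly supported classes. We use two known facts: in finite genus it is dense in $\PMod(\Sigma)$ \cite{PV}, and in infinite genus the quotient of $\PMod(\Sigma)$ by its closure is abelian \cite{APV}.

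Suppose $\Sigma$ has infinite genus. The nonplanar ends form a nonempty closed invariant set, so some maximal end is nonplanar. Thus $\NN$ contains one nonseparating Dehn twist, and hence all of them. These generate $\Mod_c(\Sigma)$ \cite[Ch.~4]{FM}. Being open, $\NN$ is closed, so $G^2\NN/\NN$ is abelian.

Suppose $\Sigma$ has finite genus. Since $\NN$ is open, any three elements of $G^2\NN/\NN$ are represented by elements of $G^0$ supported in a compact subsurface $C$. We may assume that the complementary regions of $C$, which we call \emph{holes}, are standard basins $V_1,\dots,V_m$ and small regions. All of them are planar.

By \eqref{eq:absorb} we can enlarge $C$ so as to split $V_i$ into a neighborhood of $x_i$ of type $[V_i]$ and finitely many holes of any prescribed $i$-small types. By (S1) these types may include $[V_i]$ when $x_i\notin\Efin$. In this way we arrange that, among the holes containing no point of $\Efin$, every type that occurs does so at least five times. Call two such holes of the same type \emph{twins}. Any swap of twins lies in $\NN$ by (S2): the twins miss $\Efin$, and for $x_i\notin\Efin$ at least five holes meet the orbit of $x_i$. The twists about the boundaries of the holes also lie in $\NN$.

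Mark a point in each hole that misses $\Efin$, and let $T$ be the set of these points. The map from the mapping class group of $C$ to $G/\NN$ descends, by capping, to
\[
\rho:\PMod(\Shat,\Efin\cup T)\to G/\NN .
\]
This homomorphism is invariant under conjugation by any half twist exchanging twins. Our three elements lie in $\rho(B)$, where $B$ is the kernel of forgetting $T$. By the Birman exact sequence \cite[Ch.~4]{FM}, $B$ is generated by the point-pushing subgroups $P_t$, $t\in T$, each of which is normal. Note that $\rho(P_t)=\rho(P_{t'})$ for twins $t,t'$.

Let $\delta$ be the Dehn twist about the boundary of a disk $D$ whose only marked points are $t,u\in T$. We claim that $\rho(\delta)$ is central in $\rho(B)$. Because of the twins, it is enough to show that it commutes with $\rho(P_v)$ for $v\ne t,u$. Choose a twin $t'\ne u,v$ of $t$, and a chain of three arcs through $u,t,t',v$ in this order. Take the first arc inside $D$, the second crossing $\partial D$ once, and the third outside $D$. Let $\sigma$ be the half twist on the second arc, and $\delta'$ the Dehn twist around the third. Then $\sigma\delta'\sigma^{-1}$ pushes $v$ around $t$ along a loop that enters $D$ once. This element, together with the pushes along loops missing $D$, generates $P_v$. The latter pushes commute with $\delta$. So does $\delta'$, and $\rho(\delta')=\rho(\sigma\delta'\sigma^{-1})$. The claim follows.

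For $t\ne u$, an element of $[P_t,P_u]\subset P_t\cap P_u$ pushes $t$ along a loop that becomes null-homotopic when $u$ is forgotten. So it is a product of twists $\delta^{\pm1}$ as above, and its image is central. Also $\rho([P_t,P_t])=\rho([P_t,P_{t'}])$ for a twin $t'$. Hence $\rho(B)$ is nilpotent of class at most two.
\end{proof}

\subsection{Proof of the Trichotomy Theorem when some sink is not local}\label{subsec:nonlocal}

Only the second half of part (2) remains.

\begin{prop}
If $x\in\Efin$ is a sink that is not local, then $G$ has a normal subgroup of countable index that is not closed.
\end{prop}
\begin{proof}
Let $s$ be a contraction at $x$, with basin $U$ and period $\tb$. By Lemma~\ref{lem:local}, $(n+1)\tb\not\le n\tb$ for all $n$. Tarski's theorem \cite[Thm.~9.1]{Wagon} says that for such an element of a commutative monoid there is an additive function $\mu$ from the monoid to $[0,\infty]$ with $\mu(\tb)=1$. Define the \emph{height} of a neighborhood $W\Subset U$ of $x$ to be $\hgt(W)=\mu([A(U,W)])$. Heights are finite, they do not decrease as $W$ shrinks, and they take only countably many values.

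Let $g$ be a homeomorphism fixing $x$. Since $g$ preserves the types of shells, the number
\[
\chi(g)=\hgt(gW)-\hgt(W)
\]
is the same for all $W$ with $W,gW\Subset U$, and $\chi$ is a homomorphism. If $g$ is isotopic to the identity and $W$ is small, then the isotopy keeps $\partial W$ inside $U$, so $\chi(g)=0$. We obtain a homomorphism $\chi:G_x\to\R$ with countable image $\Lambda$. Let $H$ be its kernel.

Choose nested iterates $U\Supset U_1\Supset V_1\Supset U_2\Supset\cdots$ of the basin with $\hgt(V_n)=\hgt(U_n)+n$. These show that $H$ is obstructed, with $H_n=H$ for all $n$. For each positive $\lambda\in\Lambda$ choose $g_\lambda\in G_x$ with $\chi(g_\lambda)=\lambda$. For large $n$,
\[
\hgt(U_n)<\hgt(g_\lambda U_n)<\hgt(V_n),
\]
so the $g_\lambda$ satisfy the additional hypothesis of Proposition~\ref{prop:wild}. Apply that proposition with $\Gamma=\Z$. We obtain $\Phi:H\to\Z^\infty$ and $f=\prod f_n$ such that $\Phi(f)$ has infinite order, while $\Phi(g_\lambda fg_\lambda^{-1})=0$ for all positive $\lambda$.

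Let $M$ be the quotient of the abelianization of $H$ by the classes that are trivial near $x$. Conjugation makes $M$ a module over the countable integral domain $\Z[\Lambda]$, and $\Phi$ factors through $M$. We claim that no nonzero $r\in\Z[\Lambda]$ annihilates $f$. After multiplying by a unit we may assume that the least exponent occurring in $r$ is $0$, with coefficient $r_0\ne0$. Then $\Phi(r\cdot f)=r_0\Phi(f)\ne0$, as claimed.

Let $\mathbb K$ be the field of fractions of $\Z[\Lambda]$. By the claim, $f$ is nonzero in the vector space $M\otimes_{\Z[\Lambda]}\mathbb K$. So there is a $\Z[\Lambda]$-linear map $M\to\mathbb K$ that does not kill $f$. The kernel $N_0$ of the composition $H\to M\to\mathbb K$ is normal in $G_x$ and has countable index. It contains the partial products $f_1\cdots f_n$ but not their limit $f$, so it is not closed, and hence not open.

Since $G_x$ has finite index, $N_0$ has finitely many conjugates in $G$. Their intersection is a normal subgroup of countable index that is not open. By the Baire category theorem it is not closed.
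\end{proof}

Theorem~\ref{thm:trichotomy} is now proved.

Two questions are left open. We have not determined the optimal bound on the derived length of $\ker\pi/\NN$. And when some maximal end is unstable, Theorem~\ref{thm:dichotomy} controls the continuity of finite quotients but does not list the continuous ones. It would be interesting to know whether they still come from surfaces of finite type, up to a solvable kernel.

\begin{thebibliography}{99}

\bibitem{Anderson} R.~D. Anderson, \emph{The algebraic simplicity of certain groups of homeomorphisms}, Amer. J. Math. \textbf{80} (1958), 955--963.

\bibitem{APV} J.~Aramayona, P.~Patel and N.~G. Vlamis, \emph{The first integral cohomology of pure mapping class groups}, Int. Math. Res. Not. (2020), no.~22, 8973--8996.

\bibitem{AV} J.~Aramayona and N.~G. Vlamis, \emph{Big mapping class groups: an overview}, in: In the tradition of Thurston, Springer, 2020; arXiv:2003.07950.

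\bibitem{Behrstock} J.~Behrstock, \emph{Asymptotic geometry of the mapping class group and Teichm\"uller space}, Geom. Topol. \textbf{10} (2006), 1523--1578.

\bibitem{BBF} M.~Bestvina, K.~Bromberg and K.~Fujiwara, \emph{Constructing group actions on quasi-trees and applications to mapping class groups}, Publ. Math. IH\'ES \textbf{122} (2015), 1--64.

\bibitem{BBFw} M.~Bestvina, K.~Bromberg and K.~Fujiwara, \emph{The verbal width of acylindrically hyperbolic groups is infinite}, Algebr. Geom. Topol. \textbf{19} (2019), 477--489.

\bibitem{BBFS} M.~Bestvina, K.~Bromberg, K.~Fujiwara and A.~Sisto, \emph{Acylindrical actions on projection complexes}, Enseign. Math. \textbf{65} (2019), 1--32; arXiv:1711.08722.

\bibitem{BDR} M.~Bestvina, G.~Domat and K.~Rafi, \emph{Classification of stable surfaces with respect to automatic continuity}, arXiv:2411.12927.

\bibitem{CC} D.~Calegari and L.~Chen, \emph{Normal subgroups of big mapping class groups}, Trans. Amer. Math. Soc. Ser.~B \textbf{9} (2022), 957--976; arXiv:2110.07839.

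\bibitem{CS} G.~Conner and K.~Spencer, \emph{Anomalous behavior of the Hawaiian earring group}, J. Group Theory \textbf{8} (2005), 223--227.

\bibitem{Dickmann} R.~Dickmann, \emph{Automatic continuity of pure mapping class groups}, New York J. Math. \textbf{30} (2024), 979--997.

\bibitem{Domat} G.~Domat, \emph{Big pure mapping class groups are never perfect}, with an appendix joint with R.~Dickmann, Math. Res. Lett. \textbf{29} (2022), 691--726; arXiv:2007.14929.

\bibitem{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{FPR} E.~Field, P.~Patel and A.~J. Rasmussen, \emph{Stable commutator length on big mapping class groups}, Bull. Lond. Math. Soc. \textbf{54} (2022); arXiv:2108.02123.

\bibitem{HQR} C.~Horbez, Y.~Qing and K.~Rafi, \emph{Big mapping class groups with hyperbolic actions: classification and applications}, J. Inst. Math. Jussieu \textbf{21} (2022), 2173--2204.

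\bibitem{Kechris} A.~S. Kechris, \emph{Classical descriptive set theory}, Springer, 1995.

\bibitem{MT} J.~Malestein and J.~Tao, \emph{Self-similar surfaces: involutions and perfection}, arXiv:2106.03681.

\bibitem{Mangahas} J.~Mangahas, \emph{Uniform uniform exponential growth of subgroups of the mapping class group}, Geom. Funct. Anal. \textbf{19} (2010), 1468--1480.

\bibitem{Mann} K.~Mann, \emph{Automatic continuity for homeomorphism groups and big mapping class groups}, Michigan Math. J. \textbf{74} (2024).

\bibitem{MR} K.~Mann and K.~Rafi, \emph{Large-scale geometry of big mapping class groups}, Geom. Topol. \textbf{27} (2023), 2237--2296.

\bibitem{MM1} H.~Masur and Y.~Minsky, \emph{Geometry of the complex of curves I: hyperbolicity}, Invent. Math. \textbf{138} (1999), 103--149.

\bibitem{MM2} H.~Masur and Y.~Minsky, \emph{Geometry of the complex of curves II: hierarchical structure}, Geom. Funct. Anal. \textbf{10} (2000), 902--974.

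\bibitem{PV} P.~Patel and N.~G. Vlamis, \emph{Algebraic and topological properties of big mapping class groups}, Algebr. Geom. Topol. \textbf{18} (2018), 4109--4142.

\bibitem{Richards} I.~Richards, \emph{On the classification of noncompact surfaces}, Trans. Amer. Math. Soc. \textbf{106} (1963), 259--269.

\bibitem{RS} C.~Rosendal and S.~Solecki, \emph{Automatic continuity of homomorphisms and fixed points on metric compacta}, Israel J. Math. \textbf{162} (2007), 349--371.

\bibitem{Vlamis} N.~G. Vlamis, \emph{Three perfect mapping class groups}, New York J. Math. \textbf{27} (2021), 468--474.

\bibitem{VlamisT} N.~G. Vlamis, \emph{Homeomorphism groups of telescoping 2-manifolds are strongly distorted}, preprint, 2024.

\bibitem{Wagon} S.~Wagon, \emph{The Banach--Tarski paradox}, Cambridge University Press, 1985.

\end{thebibliography}

\end{document}
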